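\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\CO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\hoa}{\mathtt{Hoalg}}
\newcommand{\hol}{\mathtt{Holie}}
\newcommand{\is}{\mathrm{iso}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ord}{Ord}
\begin{document}

\title{The tangent Lie algebra from one lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
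Let $\CO$ be an operad of complexes over a commutative ring $k$ and let $A$
be a cofibrant $\CO$-algebra. The derivations of $A$ form a dg Lie algebra
$T_A$, the tangent Lie algebra of $A$. In general a map $A\to B$ induces no
map between $T_A$ and $T_B$. Nevertheless, the main theorem of Hinich's
paper~\cite[8.5.3]{haha} says that, for $\Sigma$-split $\CO$, the assignment
$A\mapsto T_A$ extends to a functor
$$T:\hoa(\CO)^{\is}\lra\hol(k)^{\is}$$
between the groupoids of isomorphisms in the homotopy categories of
$\CO$-algebras and of dg Lie algebras. This note gives a short proof of that
theorem.

\subsection{}
The original proof first establishes the homotopy invariance of enveloping
algebras and of modules of differentials, by induction on generators
\cite[5.3, 7.3]{haha}. It then defines $T$ separately on acyclic fibrations
and on standard acyclic cofibrations, and reconciles the two definitions
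\cite[8.2--8.5]{haha}.

We use neither enveloping algebras nor differentials, we choose no generators,
and we need only one of the two definitions. There are two steps.

In Section~\ref{der} a single lifting square gives all the required facts
about derivations. It yields an isomorphism $S(i):T_A\to T_B$ in $\hol(k)$ for
\emph{every} acyclic cofibration $i:A\to B$ of cofibrant algebras, standard or
not.

This generality makes the second step, Section~\ref{functor}, formal. Two
cofibrant resolutions $A,B$ of an algebra $X$ are compared inside a third one,
obtained by factoring $A\sqcup B\to X$. The same construction with three
summands shows that the comparisons compose.

\subsection{}
The result, Theorem~\ref{main}, is slightly stronger than the original one.
It holds for every operad whose algebras carry the model structure in terms of
which the theorem is stated. It also characterizes $T$ by one formula, valid
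for all quasi-isomorphisms, which shows that our functor is Hinich's.

The existence of the model structure for $\Sigma$-split operads is
presupposed by the statement of the theorem. We reprove it in
Section~\ref{split}, so that no result of~\cite{haha} is used.

\subsection{}
The ingredients have the following sources.

The Lie algebras $T_f$ of~\ref{related}, the formula for $S(i)$ and the fibre
product proving $S(ji)=S(j)S(i)$ come from~\cite[8.2, 8.3]{haha}.

The description of derivations by square-zero extensions is due to Beck and
Quillen, see~\cite{q2}. Its version with a cone, for derivations which are not
cycles, can be found in Pridham~\cite[Definition~2.2]{pri}. Lemma~\ref{lift}
is an analogue for derivations of Quillen's axiom (SM7). The fibre product
in~\ref{char} imitates the transfer of operad actions along weak equivalences,
as in Rezk~\cite{rezk} and Berger--Moerdijk~\cite{bm}.

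Factoring a map out of a coproduct is K.~Brown's device~\cite{br}. The closest
precedent for Section~\ref{functor} is the theorem of Land, Nikolaus and
Szumi\l o~\cite{lns}: a cofibration category with good cylinders has the same
$\infty$-categorical localization as its subcategory of cofibrations. Our
Lemma~\ref{bridge} is an elementary substitute for it, which suffices when the
target is a groupoid.

Two later papers treat invariance in characteristic zero, without constructing
a functor on the homotopy category. Dolgushev and Willwacher~\cite{dw} connect
the deformation complexes of quasi-isomorphic homotopy algebras by explicit
$L_\infty$-maps. Block and Lazarev~\cite[Section~2]{bl} consider commutative
algebras. In the arXiv version they use the map $\delta\mapsto g\delta f$,
where $g$ is a section of $f:A\to B$. That shortcut is not available to us:
$g\delta f$ is a derivation along $gf$, and in general it does not belong
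to~$T_A$.

\subsection{Notations}\label{not}
Complexes are unbounded, differentials have degree $1$, and the Koszul sign
rule is in force. We write $\Alg(\CO)$ for the category of $\CO$-algebras and
$\sqcup$ for its coproduct. As in~\cite{rect}, the operad $\CO$ is
\emph{admissible} if $\Alg(\CO)$ is a closed model category whose weak
equivalences are the quasi-isomorphisms and whose fibrations are the
surjections. All algebras are then fibrant.

Inverting the quasi-isomorphisms of $\CO$-algebras gives the category
$\hoa(\CO)$; inverting those of dg Lie $k$-algebras gives $\hol(k)$. No model
structure on Lie algebras is needed. The superscript ``iso'' means that only
the isomorphisms are kept.

Besides the axioms we use two general facts on model categories, see
\cite[I.1]{q1} or \cite[1.1, 1.2]{hov}. First, cofibrations are closed under
composition and pushout. Second, for cofibrant $A$ and fibrant $B$, every
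morphism $A\to B$ of the homotopy category is the class $[f]$ of a map $f$,
and $[f]=[g]$ if and only if $f$ and $g$ are left homotopic.

\section{Derivations and cofibrations}\label{der}

In this Section and the next one $\CO$ is admissible. Our first task is to
make $A\mapsto T_A$ functorial for acyclic cofibrations. This is done in
Proposition~\ref{S}.

\subsection{Square-zero extensions}\label{sq}
Let $B$ be an algebra. A $B$-module structure on a complex $M$ is an algebra
structure on $B\oplus M$ for which $B$ is a subalgebra, $M$ is an ideal, and
the operations with at least two arguments in $M$ vanish. This algebra is
denoted by $B\ltimes M$. A homogeneous linear map $\delta:B\to M$ is a
\emph{derivation} if
$$\delta\bigl(u(b_1,\dots,b_n)\bigr)
 =\sum_{l=1}^n\pm\,u(b_1,\dots,\delta b_l,\dots,b_n),
 \qquad u\in\CO(n),\ n\geq0.$$
Derivations form a complex $\Der(B,M)$ with the differential
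$\pa\delta=d\delta-(-1)^{|\delta|}\delta d$. The commutator makes
$T_B=\Der(B,B)$ a dg Lie algebra.

Given an algebra map $i:A\to B$, we regard $B$-modules as $A$-modules. The
algebra maps $A\to B\ltimes M$ lying over $i$ are precisely the pairs
$(i,\delta)$ with $\delta$ a cycle of degree $0$ in $\Der(A,M)$.

Arbitrary derivations have a similar description. Let $PM$ be the $B$-module
obtained by tensoring the complex $k\xrightarrow{\id}k$, placed in degrees
$0,1$, with $M$. Thus
$$PM=M\oplus M[-1],\qquad d(m,m')=(dm,\ m-dm').$$
The cycles of degree $0$ in $\Der(A,PM)$ are the pairs $(\pa\theta,\theta)$
with $\theta\in\Der^{-1}(A,M)$. So derivations $A\to M$ of degree $-1$ are the
same as algebra maps $A\to B\ltimes PM$ over $i$. The other degrees are
reached by shifting $M$. In particular, $\Der(-,M)$ carries coproducts of
algebras over $B$ to products of complexes.

\subsection{The lifting property}
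All our information on derivations comes from the next lemma.

\begin{lem}\label{lift}
Let $i:A\to B$ be a cofibration and $q:M\to N$ a surjection of $B$-modules.
If $i$ or $q$ is a quasi-isomorphism, then
$$\Phi:\Der(B,M)\lra\Der(A,M)\times_{\Der(A,N)}\Der(B,N),\qquad
\delta\mapsto(\delta i,\,q\delta),$$
is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
It is enough to prove the following assertion.
\begin{itemize}
\item[$(*)$] If $\delta$ is a cycle and $\Phi\delta=\pa y$, then there is a
$\xi$ with $\pa\xi=\delta$ and $\Phi\xi=y$.
\end{itemize}
Indeed, $(*)$ makes $\Phi$ injective on cohomology. For $\delta=0$ it says
that every cycle of the target lifts to a cycle. Hence for any $y$ the cycle
$\pa y$ lifts to a cycle $\delta$, and $(*)$ then lifts $y$.

Shifting $M$ and $N$, we may assume that $\delta$ has degree $0$. Write
$y=(\theta,\eta)$, so that
$$\pa\theta=\delta i,\qquad \pa\eta=q\delta,\qquad q\theta=\eta i.$$
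Let $Q=M\oplus N[-1]$ be the quotient of $PM$ by the submodule
$(\Ker q)[-1]$. By~\ref{sq}, the three equations give a commutative square of
algebras
$$\begin{CD}
A @>{(i,\ \delta i,\ \theta)}>> B\ltimes PM\\
@V{i}VV @VVV\\
B @>{(\id,\ \delta,\ \eta)}>> B\ltimes Q.
\end{CD}$$
The right arrow is surjective with kernel $(\Ker q)[-1]$. It is therefore a
fibration, and an acyclic one if $q$ is a quasi-isomorphism. Under either
hypothesis the square has a lifting $B\to B\ltimes PM$. The lifting has the
form $(\id,\pa\xi,\xi)$, and the commutativity of the two triangles reads
$\pa\xi=\delta$, $q\xi=\eta$, $\xi i=\theta$.
\end{proof}

\subsection{Acyclic cofibrations}\label{related}
For any map of algebras $f:A\to B$ put
$$T_f=T_A\times_{\Der(A,B)}T_B=\{(x,y)\in T_A\times T_B\mid fx=yf\}.$$
This is a dg Lie subalgebra of $T_A\times T_B$. Its projections are denoted by
$\rho_f:T_f\to T_A$ and $\kappa_f:T_f\to T_B$. Note that a base change of a
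surjective quasi-isomorphism of complexes is again one, since it is surjective
and has the same kernel.

\begin{prop}\label{S}
Let $i:A\to B$ and $j:B\to C$ be acyclic cofibrations of cofibrant algebras.

{\rm 1.} The maps $\rho_i$ and $\kappa_i$ are quasi-isomorphisms, and $\rho_i$
is surjective. Hence $S(i)=\kappa_i\rho_i^{-1}:T_A\to T_B$ is an isomorphism
in $\hol(k)$.

{\rm 2.} One has $S(ji)=S(j)S(i)$.
\end{prop}

\begin{proof}
1. By Lemma~\ref{lift} for $i$ and $q:B\to0$, the restriction
$i^*:T_B\to\Der(A,B)$ is a surjective quasi-isomorphism. So is its base
change $\rho_i$.

Since $A$ is fibrant, there is an algebra map $r:B\to A$ with $ri=\id$. It is
a surjective quasi-isomorphism of $A$-modules. Apply Lemma~\ref{lift} to the
cofibration from the initial algebra to $A$ and to $q=r$. We find that
$r_*:\Der(A,B)\to T_A$ is a quasi-isomorphism. So is its section
$i_*:T_A\to\Der(A,B)$. Now $i^*\kappa_i=i_*\rho_i$ shows that $\kappa_i$ is a
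quasi-isomorphism.

2. Let $x,y,z$ be the projections of the dg Lie algebra
$\fg=T_i\times_{T_B}T_j$ to $T_A$, $T_B$, $T_C$. The pairs $(x,y)$, $(y,z)$,
$(x,z)$ map $\fg$ to $T_i$, $T_j$, $T_{ji}$ respectively. Therefore
$$S(j)S(i)\,x=S(j)\,y=z=S(ji)\,x$$
in $\hol(k)$. The map $x$ is a base change of $\rho_j$ followed by $\rho_i$.
It is thus a quasi-isomorphism and can be cancelled.
\end{proof}

\section{The tangent functor}\label{functor}

\subsection{Statement}
We now pass from acyclic cofibrations to all isomorphisms of the homotopy
category.

\begin{thm}\label{main}
Let $\CO$ be an admissible operad over a commutative ring $k$, for instance a
$\Sigma$-split one.

{\rm 1.} There is a functor $T:\hoa(\CO)^{\is}\to\hol(k)^{\is}$ whose value
on each cofibrant algebra $A$ is $T_A=\Der(A,A)$.

{\rm 2.} It can be chosen so that
\begin{equation}\label{formula}
T[f]\circ\rho_f=\kappa_f\quad\text{in }\hol(k)
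\end{equation}
for every quasi-isomorphism $f$ of cofibrant algebras. This condition
determines $T$ on the full subgroupoid of cofibrant algebras.
\end{thm}

Part 1 is proved in~\ref{constr} and part 2 in~\ref{char}.

\subsection{Comparing two resolutions}
Let $a:A\to X$ and $b:B\to X$ be quasi-isomorphisms with $A$ and $B$
cofibrant. A \emph{bridge} for $(a,b)$ is a factorization
$$A\sqcup B\xrightarrow{(i,j)}C\lra X$$
of the map $(a,b)$ into a cofibration followed by a quasi-isomorphism. Bridges
exist by the factorization axiom. The inclusions of $A$ and $B$ into
$A\sqcup B$ are cofibrations, because both algebras are cofibrant. So $C$ is
cofibrant and $i,j$ are cofibrations, acyclic by the two-out-of-three axiom.
Put
$$\tau(a,b)=S(j)^{-1}S(i):T_A\lra T_B.$$

\begin{lem}\label{bridge}
{\rm 1.} The isomorphism $\tau(a,b)$ does not depend on the bridge.

{\rm 2.} $\tau(wa,wb)=\tau(a,b)$ for every quasi-isomorphism $w:X\to X'$.

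{\rm 3.} $\tau(a_2,a_3)\,\tau(a_1,a_2)=\tau(a_1,a_3)$ for any three
quasi-isomorphisms $a_n:A_n\to X$ with cofibrant sources.
\end{lem}

\begin{proof}
1. Given two bridges $(C,i,j)$ and $(C',i',j')$, factor the induced map to $X$
as
$$C\sqcup_{A\sqcup B}C'\lra D\lra X,$$
a cofibration followed by a quasi-isomorphism. The maps from $C$ and $C'$ to
the pushout are cofibrations. Hence the resulting maps $u:C\to D$ and
$u':C'\to D$ are cofibrations, acyclic by two-out-of-three. They satisfy
$ui=u'i'$ and $uj=u'j'$. By Proposition~\ref{S},
$$S(j)^{-1}S(i)=S(uj)^{-1}S(ui)=S(u'j')^{-1}S(u'i')=S(j')^{-1}S(i').$$

2. A bridge for $(a,b)$, followed by $w$, is a bridge for $(wa,wb)$.

3. Factor $A_1\sqcup A_2\sqcup A_3\to X$ into a cofibration $(i_1,i_2,i_3)$
followed by a quasi-isomorphism. The inclusion of any two summands is a
cofibration, so we have a bridge for each of the three pairs. Thus
$\tau(a_m,a_n)=S(i_n)^{-1}S(i_m)$ for $m<n$, and the identity follows.
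\end{proof}

\subsection{Construction of the functor}\label{constr}
For a quasi-isomorphism $f:A\to B$ of cofibrant algebras put
$$T(f)=\tau(f,\id_B).$$
If $g:B\to C$ is another such map, Lemma~\ref{bridge} gives
$$T(g)T(f)=\tau(g,\id_C)\,\tau(gf,g)=\tau(gf,\id_C)=T(gf).$$
In particular $T(\id)$ is an invertible idempotent, so it is the identity.

Let $f_0,f_1:A\to B$ be quasi-isomorphisms with $[f_0]=[f_1]$. By~\ref{not}
there are a cylinder
$$A\sqcup A\xrightarrow{(e_0,e_1)}Z\xrightarrow{\ \sigma\ }A$$
and a map $h:Z\to B$ with $he_n=f_n$. Here $Z$ is cofibrant,
$\sigma e_n=\id$, and all of $\sigma,e_0,e_1,h$ are quasi-isomorphisms.
Therefore
$$T(f_0)=T(h)T(\sigma)^{-1}=T(f_1).$$

A map which is invertible in $\hoa(\CO)$ is a quasi-isomorphism. So $T[f]=T(f)$
is a functor on the full subgroupoid of cofibrant algebras in
$\hoa(\CO)^{\is}$. To extend it to the whole groupoid, choose for each algebra
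an isomorphism in $\hoa(\CO)$ with a cofibrant one, taking the identity when
the algebra is cofibrant. This proves part 1 of Theorem~\ref{main}.

\subsection{Characterization}\label{char}
Let $f:A\to B$ be a quasi-isomorphism of cofibrant algebras. Choose a bridge
$$A\sqcup B\xrightarrow{(i,j)}C\xrightarrow{\ r\ }B$$
for $(f,\id_B)$ in which $r$ is an acyclic fibration. Thus $ri=f$ and
$rj=\id$. Consider the dg Lie algebra
$$\fg=\{(x,y,z)\in T_f\times T_C\mid zi=ix,\ \ zj=jy,\ \ rz=yr\}.$$
Lemma~\ref{lift}, for the cofibration $(i,j)$ and for $q=r$, provides a
surjective quasi-isomorphism $\Phi:z\mapsto(zi,zj,rz)$ defined on $T_C$. The
formula $(x,y)\mapsto(ix,jy,yr)$ defines a chain map from $T_f$ to the target
of $\Phi$, because
$$r(ix)=fx=yf=(yr)i,\qquad r(jy)=y=(yr)j.$$
The projection $p:\fg\to T_f$ is the base change of $\Phi$ along this chain
map, so it is a quasi-isomorphism.

For $(x,y,z)\in\fg$ one has $(x,z)\in T_i$ and $(y,z)\in T_j$. Hence both
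$S(i)\rho_fp$ and $S(j)\kappa_fp$ are equal in $\hol(k)$ to the projection
$\fg\to T_C$. Cancelling $p$, we get~\eqref{formula}.

Conversely, a functor satisfying~\eqref{formula} sends $[i]$ and $[j]$ to
$S(i)$ and $S(j)$. Its value on $[f]=[j]^{-1}[i]$ is then $T(f)$. This
completes the proof of Theorem~\ref{main}.\qed

\begin{rem}
If $f$ is surjective, $T_f$ is the Lie algebra of derivations of $A$ which
preserve $\Ker f$. If $f$ is injective, it is the Lie algebra of derivations
of $B$ which preserve $A$. In~\cite[8.2, 8.3]{haha} the functor is defined as
$\kappa_f\rho_f^{-1}$ on acyclic fibrations and on standard acyclic
cofibrations, and every quasi-isomorphism of cofibrant algebras is a
composition of such maps. By~\eqref{formula}, that functor coincides with
ours.
\end{rem}

\section{$\Sigma$-split operads}\label{split}

It remains to justify the words ``for instance'' in Theorem~\ref{main}. The
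statement is~\cite[4.1.1]{haha}. The proof below is Hinich's, with a
retraction in place of his explicit homotopy.

\subsection{Splittings}
For a finite set $I$ let $\CO(I)$ be the complex of operations with inputs
labelled by $I$, and let $\Ord(I)$ be the set of total orders on $I$.

\begin{defn}
A \emph{$\Sigma$-splitting} of $\CO$ is a family of chain maps
$t:\CO(I)\to\CO(I)\otimes k\Ord(I)$, natural for bijections of $I$, with the
two properties below. For $J\subseteq I$ we write
$t_J:\CO(I)\to\CO(I)\otimes k\Ord(J)$ for $t$ followed by the restriction of
orders to $J$.
\begin{itemize}
\item[(SPL)] The map $t$ is a section of the augmentation
$\CO(I)\otimes k\Ord(I)\to\CO(I)$.
\item[(COM)] $t_J(u\circ_lv)=t_J(u)\circ_lv$ for $u\in\CO(I)$, $v\in\CO(I')$
and $l\in I\setminus J$.
\end{itemize}
An operad which has a $\Sigma$-splitting is \emph{$\Sigma$-split}.
\end{defn}

This is~\cite[4.2.4]{haha} in other coordinates: the element
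$u\otimes\sigma\in\CO(n)\otimes k\Sigma_n$ used there corresponds to $u\sigma$
tensored with the pullback of the standard order along $\sigma$. We allow $I'$
to be empty, as in~\cite[2.5]{rect}. In~\cite{haha} condition (COM) is printed
for positive arities, but when $\CO(0)\ne0$ the construction of the model
structure in~\cite[4.4]{haha} needs the nullary case as well.
Sections~\ref{der} and~\ref{functor} do not depend on this convention, since
they apply whenever the model structure exists.

\subsection{Admissibility}
Let $F$ be the free algebra functor. By a \emph{disk} we mean a complex
$k\xrightarrow{\id}k$ placed in two consecutive degrees.

We use Kan's transfer theorem~\cite[11.3.2]{hir}, applied to the projective
model structure on complexes~\cite[2.3.11]{hov}. Its smallness hypothesis
holds because the forgetful functor from algebras to complexes preserves
filtered colimits. The theorem then says that $\CO$ is admissible provided all
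transfinite compositions of maps $A\to A\sqcup F(D)$, with $D$ a disk, are
quasi-isomorphisms. Since cohomology commutes with filtered colimits, it is
enough to treat a single such map.

\begin{prop}
Every $\Sigma$-split operad is admissible.
\end{prop}

\begin{proof}
The algebra $A\sqcup F(D)$ is the quotient of $F(A\oplus D)$ by the ideal
generated by the kernel of $F(A)\to A$. Counting the factors from $D$, we get
a decomposition of complexes
$$A\sqcup F(D)=\bigoplus_{s\geq0}\CO_A(s)\otimes_{\Sigma_s}D^{\otimes s}.$$
Here $\CO_A(s)$ is the quotient of
$\bigoplus_{r\geq0}\CO(r+s)\otimes_{\Sigma_r}A^{\otimes r}$ by the relations
$$(u\circ_1v)\otimes a\otimes b=u\otimes v(a)\otimes b,$$
where $u\in\CO(r+s)$, $v\in\CO(m)$, $a\in A^{\otimes m}$,
$b\in A^{\otimes(r-1)}$, $r\geq1$ and $m\geq0$. The summand with $s=0$ is $A$.

Let $s>0$ and let $J$ be the set of the last $s$ inputs. The maps $t_J$ are
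$\Sigma_r\times\Sigma_s$-equivariant, and by (COM) they respect the relations.
By (SPL) they induce a $\Sigma_s$-equivariant section of the augmentation
$\CO_A(s)\otimes k\Ord(J)\to\CO_A(s)$. The group $\Sigma_s$ acts simply
transitively on $\Ord(J)$. So the $s$-th summand is a retract of
$$\bigl(\CO_A(s)\otimes k\Ord(J)\bigr)\otimes_{\Sigma_s}D^{\otimes s}
\cong\CO_A(s)\otimes D^{\otimes s},$$
which is contractible because $D$ is. Hence $A\to A\sqcup F(D)$ is a
quasi-isomorphism.
\end{proof}

\end{document}
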